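# A short proof of the edge bound for graphs critical for DP vertex-arboricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradshaw, Kostochka and Xiang improved the Gallai-type lower bound on the number of edges in graphs critical for ordinary, list or DP vertex-arboricity. We give a short, self-contained proof of their theorem with the same constants. It uses one recolouring lemma and needs no classification of uncolourable covers. The same argument proves the bound of Bradshaw, Choi, Kostochka and Xu for list-critical and DP-critical graphs.

## 1. Introduction

Graphs are finite and simple. Multigraphs may have parallel edges but no loops.

A *cover* $H$ of a multigraph $G$ consists of pairwise disjoint finite sets $H(v)$ of *nodes*, one for each vertex $v$, and a matching $M_e$ between $H(u)$ and $H(v)$ for each edge $e=uv$. We regard $H$ as a multigraph whose edge set is the disjoint union of these matchings.

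The *DP vertex-arboricity* $\mathrm{dpva}(G)$ is the least $k$ such that, in every cover with all $|H(v)|\ge k$, one can choose a node from each $H(v)$ so that the chosen nodes induce a forest. Allowing only covers given by lists of colours, where each $M_e$ joins equal colours, defines the *list vertex-arboricity* $\mathrm{lva}(G)$. Requiring also that all lists be equal defines the *vertex-arboricity* $\mathrm{va}(G)$. Thus $\mathrm{va}\le\mathrm{lva}\le\mathrm{dpva}$. For each such parameter $\pi$, a graph $G$ is *$\pi$-$k$-critical* if $\pi(G)=k$ and $\pi(G')<k$ for every proper subgraph $G'$.

**Theorem 1** (Bradshaw, Kostochka and Xiang [7, Theorems 1.7–1.9]). *Let $k\ge3$, $d=2k-2$ and*
$$\lambda=\left\lceil\frac{(d+1)^2-7}{2d-5}\right\rceil. \tag{1}$$
*Let $\pi\in\{\mathrm{va},\mathrm{lva},\mathrm{dpva}\}$. If $G\ne K_{d+1}$ is a $\pi$-$k$-critical graph on $n$ vertices, then*
$$|E(G)|\ge\Big(d+\frac1\lambda\Big)\frac n2+\frac1\lambda. \tag{2}$$

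### Previous work

Before [7], the best bound was the analogue of Gallai's bound [9], namely $|E(G)|\ge\big(d+\frac{d-2}{(d+1)^2-3}\big)\frac n2$. For va it follows from work of Borodin [3] and of Bollobás and Manvel [2]. For lva it is due to Borodin, Kostochka and Toft [4]. For dpva it follows from work of Lu, Wang and Wang [12] and of Kostochka, Schweser and Stiebitz [10].

For proper list and DP-colouring with $d\ge4$ colours, Bradshaw, Choi, Kostochka and Xu [6] proved (2). Bradshaw [5] has since obtained $\lambda=28$ for $d\ge46$ and $\lambda=24$ for $d\ge351$ in that setting. These results concern independent sets rather than forests.

To my knowledge, the only previous proof of Theorem 1 is the one in [7]. It takes more than thirty lemmas and observations, and it relies on the classification of uncolourable degree covers from [10]. It treats separately short lists, edge cuts of sizes one and two, covers of nearly complete graphs, and multiples of cycles and cliques.

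### What is new

The contribution of this note is the proof, which quotes no colouring theorem. Three changes remove the case analysis of [7].

1. One short lemma (Lemma 3) replaces both the classification of covers and the separate recolouring arguments.
2. Our potential is linear in the list sizes and penalises a repeated edge by $2$ rather than $1$. Short lists then need no special treatment, there are no exceptional multigraphs, and the final count takes place in a simple graph.
3. The inductive bound improves from $-2$ to $-4$ as soon as one list is short. This excludes cut edges immediately.

The resulting inductive statement is Theorem 2 below. It takes the place of the auxiliary Theorems 2.1 and 2.2 of [7], which have a different potential and are neither used nor reproved here.

The overall plan is the potential method of Kostochka and Yancey [11], in the form used in [6, 7]: bound the potential of a set in terms of its boundary, replace a clique of low vertices by an edge, and discharge. For large $d$, Bradshaw [5] also uses heavier penalties, and he also derives edge-connectivity from a stronger inductive bound. Lemma 3 adapts the delete-and-save operation of Bernshteyn and Lee [1] to forests. Lemmas 5 and 6 are versions of known facts about Gallai trees (see [1, 6, 8, 9, 10]), and we prove both.

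## 2. The inductive statement

Fix an integer $d\ge4$, not necessarily even. Define $\lambda$ by (1), and put
$$\nu=\frac{d-1}{2d-5},\qquad \theta=d-\frac1\nu=d-2+\frac3{d-1}.$$
The fraction in (1) equals $1+(d+1)\nu$. It exceeds $5$ because $(d-4)^2+3>0$. Hence
$$\lambda\ge6,\qquad \lambda\ge1+(d+1)\nu,\qquad \tfrac12<\nu\le1. \tag{3}$$
Also $\theta\ge3$, with equality when $d=4$.

Let $G$ be a multigraph with vertex set $V$. We write $\|A\|$ for the number of edges inside a set $A$, and $\|A,B\|$ for the number of edges between disjoint sets $A$ and $B$. Put $\partial(A)=\|A,V\setminus A\|$, and let $\deg_A$ denote degree in $G[A]$. All of these count multiplicities. The set of neighbours of $v$ is $N(v)$. A 2-connected multigraph has at least three vertices.

### Weighted covers

A *weighted cover* $(H,f)$ is a cover in which every $M_e$ is a perfect matching, together with a *capacity* $f(a)\in\{0,1,2\}$ for each node $a$. The *list size* of a vertex $v$ is
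$$\ell(v)=\sum_{a\in H(v)}f(a).$$

A *colouring*, or *$f$-colouring*, of $A\subseteq V$ is a sequence consisting of one node from $H(v)$ for each $v\in A$, such that every node $a$ in it is joined to earlier nodes by fewer than $f(a)$ edges. The weighted cover is *critical* if $V$ has no colouring but every proper subset of $V$ has one.

### The potential

Suppose that $\ell(v)\le d$ for all $v$. Put $\delta(v)=d-\ell(v)$ and $\delta(A)=\sum_{v\in A}\delta(v)$. Let $p(A)$ be the number of edges that must be deleted from $G[A]$ to make it simple. The *potential* of $A$ is the integer
$$\rho(A)=(\lambda d+1)|A|-(\lambda+2)\delta(A)-2\lambda\|A\|-2p(A).$$
For disjoint sets $A$ and $B$,
$$\rho(A\cup B)\le\rho(A)+\rho(B)-2\lambda\|A,B\|, \tag{4}$$
with equality if $\|A,B\|\le1$.

Call $A$ *dense* if $\rho(A)\le-4$, or if $\delta(A)=0$ and $\rho(A)\le-2$.

**Theorem 2.** *Let $G$ be a multigraph with no $K_{d+1}$ subgraph, and let $(H,f)$ be a critical weighted cover of $G$ with $\ell(v)\le d$ for all $v$. Then $V(G)$ is dense.*

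**Proof of Theorem 1 from Theorem 2.** We have $\pi(K_{2k-1})\ge\mathrm{va}(K_{2k-1})=k$. Since $G$ is critical and $G\neq K_{d+1}$, it contains no $K_{d+1}$.

Take a cover of the kind allowed for $\pi$, with all $|H(v)|=k-1$, in which no choice of nodes induces a forest. Give every node capacity $2$. Add $k-1$ nodes of capacity $0$ to each $H(v)$, and extend every matching to a perfect one using only edges incident with new nodes. The new nodes occur in no colouring.

A graph is a forest exactly when its vertices can be ordered so that each has at most one earlier neighbour. So the criticality of $G$ makes this weighted cover critical, with $\ell\equiv d$. Theorem 2 gives
$$(\lambda d+1)n-2\lambda|E(G)|\le-2,$$
which is (2). ∎

With $d$ nodes of capacity $1$ in place of $k-1$ nodes of capacity $2$, the same deduction gives the bounds of [6] for list-critical and DP-critical graphs.

## 3. Low vertices

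Let $P$ be a colouring of $A$ in a weighted cover. For $v\notin A$ and $a\in H(v)$, define the *residual capacity* and residual list size by
$$f_P(a)=\max\{0,\ f(a)-\|a,P\|_H\},\qquad \ell_P(v)=\sum_{a\in H(v)}f_P(a),$$
where $\|a,P\|_H$ counts the edges of $H$ from $a$ to $P$. A concatenation $PQ$ is an $f$-colouring exactly when $Q$ is an $f_P$-colouring. Since each $M_e$ is a matching,
$$\ell_P(v)\ge\ell(v)-\|v,A\|. \tag{5}$$

**Greedy extension.** Suppose that $P$ colours $V\setminus B$, that $G[B]$ is connected, and that $\ell_P(v)\ge\deg_B(v)$ for all $v\in B$, with strict inequality at some vertex $w$. Then $P$ extends to a colouring of $V$ that ends with a node of $H(w)$. Indeed, take the vertices of $B$ in order of non-increasing distance from $w$ in $G[B]$. When $v$ is reached, either $v=w$ or $v$ has an uncoloured neighbour. In both cases $H(v)$ still has a node of positive residual capacity, which we append.

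For the rest of this section, $(H,f)$ is a critical weighted cover of $G$ with $\ell\le d$. Colouring $V\setminus\{v\}$ and applying (5) shows that $\deg(v)\ge\ell(v)$ for every $v$. Call $v$ *low* if $\deg(v)=\ell(v)$, and *high* otherwise. Let $L$ be the simple graph underlying the submultigraph induced by the low vertices. Its maximum degree is at most $d$.

**Lemma 3.** *Let $B$ be a set of low vertices with $G[B]$ 2-connected. Let $e=uw$ be an edge of $G[B]$, and let $ab\in M_e$ with $a\in H(u)$. If $PaQ$ is a colouring of $(V\setminus B)\cup\{u\}$, where $P$ and $Q$ may be empty, then $f_P(a)\le f_P(b)$.*

*Proof.* Delete $e$ and $M_e$ for the moment. The multigraph $G[B\setminus\{u\}]$ is connected, its vertices were low, and $w$ has lost an edge. By (5) and greedy extension, $PaQ$ extends to a colouring $S$ of $G-e$ that ends with a node of $H(w)$. This node is $b$, since otherwise $S$ would also colour $G$.

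As $b$ is last in $S$, fewer than $f_P(b)$ edges of $H-M_e$ join $b$ to nodes of $S$ after $P$. In particular, $f_P(b)\ge1$.

Suppose that $f_P(a)>f_P(b)$. Capacities are at most $2$, so $f_P(a)=2$ and $f_P(b)=1$. Hence the edge $ab\in M_e$ is the only edge of $H$ joining $b$ to a node of $S$ after $P$. Move $b$ to the position just before $a$, and restore $M_e$. Only $a$ gains an edge to an earlier node, and it can afford one because $f_P(a)=2$. This colours $G$, a contradiction. ∎

**Lemma 4.** *Let $B$ be a set of low vertices with $G[B]$ 2-connected. For every colouring $R$ of $V\setminus B$:*

1. *$\ell_R(v)=\deg_B(v)$ for all $v\in B$;*
2. *$f_R(a)=f_R(b)$ whenever $ab\in M_e$ for an edge $e$ of $G[B]$.*

*Consequently $G[B]$ is regular.*

*Proof.* Part 1 follows from (5) and greedy extension. If $f_R(a)>f_R(b)$, then $Ra$ is a colouring, contrary to Lemma 3. By symmetry, part 2 follows.

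A colouring $R$ exists by criticality. Summing part 2 over the perfect matching $M_e$ and using part 1 shows that the two ends of $e$ have the same degree in $G[B]$. ∎

**Lemma 5.** *Every block of $L$ is a complete graph or a cycle.*

*Proof.* Let $B$ be the vertex set of a block with at least three vertices. If $L[B]$ contains a triangle, let $C$ be a largest clique in it. Otherwise let $C$ be the vertex set of a shortest cycle in it. It suffices to show that $C=B$.

Suppose not. By 2-connectivity, $L[B]$ contains a path with two distinct ends in $C$ and a nonempty interior $I$ disjoint from $C$. Take a shortest such path. Both $G[C]$ and $G[C\cup I]$ are 2-connected, so both are regular by Lemma 4. The ends of the path have neighbours in $I$, and therefore every vertex of $C$ does.

If $|I|\ge2$, an edge from a third vertex of $C$ to $I$ gives a shorter path of the same kind. So $I$ is a single vertex adjacent to all of $C$. This gives a larger clique in the first case and a triangle in the second, a contradiction. ∎

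**Lemma 6.** *If $L$ is nonempty and contains no $K_d$, then $2|E(L)|\le\theta|V(L)|-3$.*

*Proof.* It suffices to prove the bound for each component. Root the component at a vertex $r$. The *top* of a block is its vertex nearest to $r$. Every vertex other than $r$ is a non-top vertex of exactly one block.

Each block distributes twice its number of edges among its vertices, as follows.

- A block $K_{d-1}$ gives $\theta-3$ to its top and $\theta$ to each other vertex. The total is $(d-1)\theta-3=(d-1)(d-2)$, as required.
- Any other block divides the amount equally among its non-top vertices. Each gets at most $3$ from an edge or a cycle, and $j\le d-2$ from a $K_j$. These shares are at most $\theta$.

If $d=4$, tops receive nothing. If $d\ge5$, the top of a $K_{d-1}$ has at most two edges outside that block. Its other blocks are then edges or cycles, and it receives at most $3$ from them in total.

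Thus every vertex receives at most $\theta$, and $r$ receives at most $\theta-3$. ∎

## 4. Proof of Theorem 2

Take a counterexample with the fewest vertices. Since $V$ is not dense, $\rho(V)\ge-3$.

### Step 1. Proper subsets have large potential

We use the minimality of $G$ in the following form.

> $(*)$ If $P$ colours a nonempty set $A$, and $Z\subseteq V\setminus A$ has no $f_P$-colouring, then some nonempty $U\subseteq Z$ satisfies $\rho(U)\le(\lambda+2)\|U,A\|-4$.

To see this, let $U\subseteq Z$ be a minimal set with no $f_P$-colouring. Theorem 2 applies to $G[U]$ with the capacities $f_P$. Since $U$ does have an $f$-colouring, some $v\in U$ has $\ell_P(v)<\ell(v)\le d$. So the potential of $U$ with respect to $f_P$ is at most $-4$, and (5) gives $(*)$.

Put $g(A)=\rho(A)-(\lambda-2)\partial(A)$. Given $\emptyset\ne A\subsetneq V$, colour $A$ and apply $(*)$ with $Z=V\setminus A$. Write $q=\|U,A\|$. Using (4), we have
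$$\rho(A\cup U)\le\rho(A)-(\lambda-2)q-4,\qquad \partial(A\cup U)\ge\partial(A)-q.$$
Hence $g(A\cup U)\le g(A)-4$. Repeating until we reach $V$ gives $\rho(V)=g(V)\le g(A)-4$. That is,
$$\rho(A)\ \ge\ \rho(V)+4+(\lambda-2)\partial(A)\ \ge\ 1+(\lambda-2)\partial(A)\qquad(\emptyset\ne A\subsetneq V). \tag{6}$$
In particular, no subset of $V$ is dense.

Moreover,
$$\partial(A)\ge2\qquad(\emptyset\ne A\subsetneq V). \tag{7}$$
Indeed, if $\partial(A)=j\le1$, then (4) and (6) give
$$\rho(V)=\rho(A)+\rho(V\setminus A)-2\lambda j\ge2\rho(V)+8-4j.$$
This implies $\rho(V)\le-4$, a contradiction.

### Step 2. The graph $L$ contains no $K_d$

Suppose that $K$ is a set of $d$ pairwise adjacent low vertices. By Lemma 4, any three of them induce a regular multigraph, so the three sides of that triangle have equal multiplicity. Thus all pairs in $K$ have the same multiplicity, and it is $1$ because $2(d-1)>d$. Hence each vertex of $K$ has at most one edge leaving $K$, and
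$$\rho(K)=d(\lambda+1)-(\lambda+2)\delta(K). \tag{8}$$

**(a) We have $f(a)=f(b)$ whenever $ab\in M_e$ for an edge $e$ of $G[K]$.**

Suppose that $f(a)>f(b)$, where $a\in H(u)$. By Lemma 3 with $P$ empty, no colouring of $(V\setminus K)\cup\{u\}$ starts with $a$. Apply $(*)$ to the one-term colouring $a$ of $\{u\}$, with $Z=V\setminus K$. It gives a nonempty $U\subseteq V\setminus K$ with $\rho(U)\le\lambda-2$. This contradicts (6) and (7), and proves (a).

By (a), $\ell$ is constant on $K$. If its value were $d-1$, then (8) would give $\rho(K)=-d\le-4$, and $K$ would be dense. So $\ell\equiv d$ on $K$, and every vertex of $K$ has exactly one edge leaving $K$. Let $X$ be the set of outer ends of these $d$ edges. Since $G$ has no $K_{d+1}$, we have $|X|\ge2$.

Take any distinct $x,y\in X$ and a path $xuwy$ with $u,w\in K$. Label the nodes of these four vertices so that the three matchings along the path form paths $x_iu_iw_iy_i$. Obtain $G'$ from $G-K$ by adding a new edge $xy$, possibly parallel to existing edges. Give it the matching consisting of all pairs $x_iy_i$, and keep all capacities.

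**(b) This weighted cover of $G'$ has no colouring.**

Suppose that $R$ is one. It is also a colouring of $V\setminus K$ in the original cover, where we compute residual capacities. Let $x_i$ be its node in $H(x)$.

Lemma 4 gives $\ell_R(u)=d-1$, so $f_R(u_i)=f(u_i)-1$. By Lemma 4 and (a), also $f_R(w_i)=f(w_i)-1$. Hence $y_i$ occurs in $R$.

By symmetry, assume that $y_i$ precedes $x_i$. Write $R=PQ$, where $P$ ends with $y_i$. Then $Pu_iQ$ is a colouring in the original cover. Indeed, $u_i$ has positive capacity and no neighbour in $P$, while $x_i$ trades the new edge to $y_i$ for the edge to $u_i$. But
$$f_P(u_i)=f(u_i)>f(w_i)-1=f_P(w_i),$$
contrary to Lemma 3. This proves (b).

**(c) For all distinct $x,y\in X$, the multigraph $G'$ contains a $K_{d+1}$.**

Any $K_{d+1}$ in $G'$ uses the new edge. So if one exists, then $x$ and $y$ have $d-1$ common neighbours in $G-K$.

If none exists, use (b) to choose a minimal uncolourable set $W$ in $G'$. It contains $x$ and $y$, because the original cover is critical. By the minimality of $G$, its potential in $G'$ is at most $-2$. Removing the new edge raises the potential by at most $2\lambda+2$, so
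$$\rho(W)\le2\lambda<1+3(\lambda-2).$$
By (6), the edges $xu$ and $yw$ are the only edges of $G$ leaving $W$. By (7), $G[W]$ is connected. So $G[W]$ is a component of $G-K$ containing $x$ and $y$, with $\partial(W)=2$.

In both cases, $x$ and $y$ lie in the same component of $G-K$. This holds for every pair, so one component contains all of $X$. That component has $d>2$ edges to $K$, so the second case never occurs. This proves (c).

Now fix $x$ and $y$, and let $W$ be the vertex set of a $K_{d+1}$ in $G'$. Since $\|W\|\ge\binom{d+1}2-1$ in $G$,
$$\rho(W)\le d+1+2\lambda-(\lambda+2)\delta(W). \tag{9}$$
If $X\subseteq W$, then (4), (8) and (9), together with $\lambda\ge6$ and $d\ge4$, give
$$\rho(W\cup K)\le2d+1-(d-2)\lambda-(\lambda+2)\delta(W)\le-3-8\delta(W).$$
Since $\delta(K)=0$, the set $W\cup K$ is then dense, a contradiction.

So there is some $z\in X\setminus W$. By (c), the vertices $x$ and $z$ have $d-1$ common neighbours in $G-K$. These give $d-1$ edge-disjoint paths from $x$ to $z$, each containing an edge that leaves $W$. Counting also $xu$ and $yw$, we get $\partial(W)\ge d+1$. Now (6) and (9) yield
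$$1+(\lambda-2)(d+1)\le d+1+2\lambda,$$
that is, $(d-1)\lambda\le3d+2$. This is false for $\lambda\ge6$ and $d\ge4$, which completes Step 2.

### Step 3. Counting

Put $h(v)=\deg(v)-\ell(v)\ge0$, and give each vertex $v$ the charge
$$1-2\delta(v)-\lambda h(v)-\big(\deg(v)-|N(v)|\big).$$
The charges sum to $\rho(V)$. If every vertex were high, we would have $\rho(V)\le1-\lambda\le-5$. So $L$ is nonempty.

Let each low vertex send $\nu$ to each of its high neighbours.

A high vertex $v$ has $h(v)\ge1$ and at most $d+h(v)$ neighbours. By (3), its final charge is at most
$$1-2\delta(v)+\nu d-(\lambda-\nu)h(v)\ \le\ 1+(d+1)\nu-\lambda-2\delta(v)\ \le\ -2\delta(v).$$

A low vertex $v$ has $\deg(v)=d-\delta(v)$, and it has $|N(v)|-\deg_L(v)$ high neighbours, where $\deg_L$ is degree in the simple graph $L$. Since $\nu\le1$, its final charge is at most
$$1-2\delta(v)-\nu\big(\deg(v)-\deg_L(v)\big)=\nu\big(\deg_L(v)-\theta\big)-(2-\nu)\delta(v).$$

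By Step 2, Lemma 6 applies. Summing the final charges gives
$$\rho(V)\le\nu\big(2|E(L)|-\theta|V(L)|\big)-(2-\nu)\delta(V)\le-3\nu-(2-\nu)\delta(V).$$
Since $\nu>\frac12$, we get $\rho(V)<-1$. If $\delta(V)\ge1$, we get $\rho(V)\le-2-2\nu<-3$. As $\rho(V)$ is an integer, $V$ is dense in either case. This contradiction proves Theorem 2, and with it Theorem 1. ∎

## References

[1] A. Bernshteyn and E. Lee, *Weak degeneracy of graphs*, arXiv:2111.05908.

[2] B. Bollobás and B. Manvel, *Optimal vertex partitions*, Bull. London Math. Soc. 11 (1979), 113–116.

[3] O. V. Borodin, *On decomposition of graphs into degenerate subgraphs* (in Russian), Diskret. Analiz 28 (1976), 3–12.

[4] O. V. Borodin, A. V. Kostochka and B. Toft, *Variable degeneracy: extensions of Brooks' and Gallai's theorems*, Discrete Math. 214 (2000), 101–112.

[5] P. Bradshaw, *Density of list- and correspondence-critical graphs*, arXiv:2608.06757.

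[6] P. Bradshaw, I. Choi, A. Kostochka and J. Xu, *A lower bound on the number of edges in DP-critical graphs*, arXiv:2409.00937.

[7] P. Bradshaw, A. Kostochka and Z. Xiang, *DP vertex-arboricity of sparse graphs*, arXiv preprint, July 2026.

[8] D. W. Cranston and L. Rabern, *Edge lower bounds for list critical graphs, via discharging*, arXiv:1602.02589.

[9] T. Gallai, *Kritische Graphen I*, Publ. Math. Inst. Hungar. Acad. Sci. 8 (1963), 165–192.

[10] A. V. Kostochka, T. Schweser and M. Stiebitz, *Generalized DP-colorings of graphs*, arXiv:1908.00282.

[11] A. Kostochka and M. Yancey, *Ore's conjecture on color-critical graphs is almost true*, J. Combin. Theory Ser. B 109 (2014), 73–101.

[12] F. Lu, Q. Wang and T. Wang, *Cover and variable degeneracy*, arXiv:1907.06630.
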